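\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=27mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\dc}{\rho^{\mathrm{Conv}}}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}

\title{A short proof of the sharp Gaussian approximation for averaged
linear stochastic approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Butyrin, Moulines, Naumov and Samsonov recently proved that the normalized
Polyak--Ruppert average in linear stochastic approximation lies within
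$O(n^{-1/2})$, in convex distance, of the Gaussian law with the finite-sample
covariance. For steps of order $k^{-\gamma}$, $1/2\le\gamma<1$, its distance to
the Gaussian limit is $O(n^{\gamma-1})$. We give a short self-contained proof of
both bounds. It resamples one observation at a time in the exact average, and
uses no perturbation expansion, no second-order differences and no external
normal approximation theorem.
\end{abstract}

\section{Introduction}

Linear stochastic approximation (LSA) solves a system
$\bar A\theta^\star=\bar b$ in $\R^d$ from unbiased observations
$A(Z_k)$, $b(Z_k)$ of its coefficients. Given a deterministic $\theta_0$ and
steps $\alpha_k>0$, one computes
\begin{equation}\label{eq:lsa}
 \theta_k=\theta_{k-1}-\alpha_k\{A(Z_k)\theta_{k-1}-b(Z_k)\},\qquad
 \bar\theta_n=\frac1n\sum_{k=0}^{n-1}\theta_k .
\end{equation}
Polyak and Juditsky \cite{pj} showed that
$T_n=\sqrt n(\bar\theta_n-\theta^\star)$ is asymptotically normal.

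For independent observations, Samsonov et al.\ \cite{samsonov} bounded the error
of this approximation over convex sets by $n^{-1/4}$, up to logarithms.
Butyrin et al.\ \cite{butyrin} lowered the bound to $n^{-1/3}$. Both papers
write $T_n$ as a sum of independent vectors plus a remainder, and pay for the
size $n^{-\gamma/2}$ of that remainder.

Butyrin, Moulines, Naumov and Samsonov \cite[Theorem~2.1]{bmns} removed this
term and obtained the sharp rates. Their proof, the only one we know of, rests
on the Stein coupling theorem of Fang and R\"ollin \cite{fr}, which requires
almost surely bounded increments. To meet this requirement, they condition on
the first $\lfloor\sqrt n\rfloor$ observations, restart the recursion, and
expand it to order $15$ in the matrix noise. They then bound first and second
differences of the truncated expansion pathwise and apply the Efron--Stein
inequality. Finally they undo the truncation and the conditioning.

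\paragraph{Main contributions.}
We prove \cite[Theorem~2.1]{bmns} in full without any of these steps. Two
observations replace them.

First, we pair the change in $T_n$ caused by resampling $Z_j$ with the change in
its $j$th martingale increment. The pair is symmetric, so the trapezoidal rule
gives a Stein identity with a fourth-order remainder. Such a remainder leaves
enough room to handle large increments by a crude moment bound
(Proposition~\ref{prop:pairs}). We can therefore work with $T_n$ itself.

Second, the random matrix in this identity has to concentrate around the target
covariance. Its $j$th term depends on all observations after time $j$, but one
interchange of sums turns this dependence into a martingale; see
\eqref{eq:swap}. Concentration then follows from orthogonality.

All auxiliary estimates are proved in the appendix. The separate results of
\cite{bmns} on lower bounds and on the bootstrap are not treated here.

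\paragraph{Related work.}
The martingale representation \eqref{eq:mart} goes back to \cite{pj}. The
propagation of a single replacement, and the splitting of the conditional
covariance into linear and quadratic parts, are used for smooth scalar test
functions in \cite[Lemma~C.2]{bmns}.

Proposition~\ref{prop:pairs} combines known devices. Exchangeable pairs are due
to Stein \cite{stein}, and the version with an antisymmetric function appears in
\cite{chat07,zhang}. Our pairing is a fixed-order form of Chatterjee's
covariance identity \cite{chat08}; compare the discrete Clark formula in
\cite{dh}. Fang and Koike \cite{fk1,fk2} used symmetry to pass from third to
fourth moments, with a logarithmic loss over convex sets. Cai, Yang and Zhang
\cite{cai} removed that loss by separating small and large increments at the
smoothing scale. Their bound for nonlinear statistics still contains the size of
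the nonlinear remainder. We smooth as G\"otze \cite{gotze} does, and bound the
mass of a boundary strip by the unknown distance itself, as in \cite{fr,sy}.

Two other convex-distance bounds do not give the theorem directly. That of
Kasprzak and Peccati \cite{kp} involves the indicators that second differences
are nonzero, and in LSA every pair of observations may interact. The martingale
bound of Wu \cite{wu} assumes a deterministic total conditional covariance and
has a factor $\log^3n$.

\paragraph{Notation.}
We use $\|\cdot\|$ for Euclidean norms and for the induced norms of matrices and
multilinear forms, and set $\|X\|_{L^p}=(\E\|X\|^p)^{1/p}$. The vector
$\eta\sim\mathcal N(0,I_d)$ has density $\varphi$ and is independent of all
other variables. The convex distance is
\[
 \dc(X,X')=\sup_B|\Pp(X\in B)-\Pp(X'\in B)|,
\]
where $B$ ranges over convex Borel sets. In matrix products later factors stand
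on the left, and an empty product is $I_d$. The symbol $\sum_j$ means
$\sum_{j=1}^{n-1}$. Constants $C$ may change from line to line and never depend
on $n$ or on time indices.

\section{Main results}

Put $A_k=A(Z_k)$, $\widetilde A(z)=A(z)-\bar A$ and
$\varepsilon(z)=A(z)\theta^\star-b(z)$. Write
$\widetilde A_k=\widetilde A(Z_k)$ and $\varepsilon_k=\varepsilon(Z_k)$. The
dimension, the model, $\theta_0$ and the schedule do not vary with $n$.

\paragraph{A1.} The sequence $(Z_k)_{k\ge1}$ is i.i.d.

\paragraph{A2.} The functions $A$ and $\varepsilon$ are measurable and bounded,
$\E A(Z_1)=\bar A$ and $\E b(Z_1)=\bar b$. All eigenvalues of $\bar A$ have
positive real part, and
$\Sigma_\varepsilon=\E[\varepsilon_1\varepsilon_1^\top]\succ0$.

\paragraph{A3.} For $k\ge1$, $\alpha_k=c_0(k+k_0)^{-\gamma}$, where $c_0>0$,
$k_0\ge0$ and $1/2\le\gamma<1$.

\medskip
Following \cite{bmns}, let
\begin{gather*}
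 G_{m:k}=\prod_{\ell=m}^k(I_d-\alpha_\ell\bar A),\qquad
 \Gamma_{m:k}=\prod_{\ell=m}^k(I_d-\alpha_\ell A_\ell),\qquad
 Q_j=\alpha_j\sum_{k=j}^{n-1}G_{j+1:k},\\
 \Sigma_n=\frac1n\sum_jQ_j\Sigma_\varepsilon Q_j^\top,\qquad
 \Sigma_\infty=\bar A^{-1}\Sigma_\varepsilon\bar A^{-\top}.
\end{gather*}

\begin{theorem}[{\cite[Theorem~2.1]{bmns}}]\label{thm:main}
Assume A1--A3. There exist $C$ and $n_0$ such that, for $n\ge n_0$,
\[
 \dc(T_n,\Sigma_n^{1/2}\eta)\le Cn^{-1/2},\qquad
 \dc(T_n,\Sigma_\infty^{1/2}\eta)\le Cn^{\gamma-1}.
\]
\end{theorem}

The statement in \cite{bmns} also assumes an upper bound on $c_0$ and a lower
bound on $\lambda_{\min}(\Sigma_n)$. We do not need the first, and the second
holds for large $n$. We deduce the theorem from the following bound for
exchangeable pairs.

\begin{proposition}\label{prop:pairs}
Let $W$ and $W_j,\xi_j$, $1\le j<n$, be random vectors in $\R^d$ with finite
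fourth moments. Put
\[
 D_j=W-W_j,\qquad M_j=\|D_j\|\vee\|\xi_j\|,\qquad
 \tau=\frac12\sum_jD_j\xi_j^\top .
\]
Suppose that, for some $a\in\R^d$ and $K>0$,
\begin{enumerate}
\item[\rm(i)] $(W,W_j,\xi_j)$ has the same law as $(W_j,W,-\xi_j)$ for each $j$;
\item[\rm(ii)] $\E[\sum_j\xi_j\mid W]=W-a$;
\item[\rm(iii)] $\sum_j\E[M_j^4\one\{M_j>Kn^{-1/2}\}]\le K^4n^{-3/2}$.
\end{enumerate}
Then, for $\lambda>0$ and every symmetric $\Sigma\succeq\lambda I_d$,
\[
 \dc(W,\Sigma^{1/2}\eta)\le
 C(d,K,\lambda)\bigl(n^{-1/2}+\|a\|+\|\tau-\Sigma\|_{L^2}\bigr).
\]
\end{proposition}

\section{Proofs of the main results}

\subsection{Proof of Theorem~\ref{thm:main}}

Set $e_k=\theta_k-\theta^\star$, $p_{j,k}=\|\Gamma_{j+1:k}\|_{L^8}$ and
$\alpha_0=\alpha_1$. Lemma~\ref{lem:stab} gives the usual stability estimates:
for $0\le j\le k$,
\begin{equation}\label{eq:stab}
 p_{j,k}\le C,\qquad
 \alpha_j\sum_{\ell\ge j}p_{j,\ell}\le C,\qquad
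 \sum_{\ell=1}^k\alpha_\ell\,p_{\ell,k}\le C,\qquad
 \|e_k\|_{L^8}^2\le C\alpha_k .
\end{equation}
Since $G_{j+1:k}=\E\Gamma_{j+1:k}$, we have $\|G_{j+1:k}\|\le p_{j,k}$, and
hence $\|Q_j\|\le C$.

\paragraph{The martingale representation.}
Let $(Z_k')$ be an independent copy of $(Z_k)$ and
$\F_k=\sigma(Z_i,Z_i':i\le k)$. The vectors
$Y_k=-\varepsilon_k-\widetilde A_ke_{k-1}$ are martingale differences for
$(\F_k)$, bounded in $L^8$. The recursion reads
\begin{equation}\label{eq:rec}
 e_k=(I_d-\alpha_kA_k)e_{k-1}-\alpha_k\varepsilon_k
    =(I_d-\alpha_k\bar A)e_{k-1}+\alpha_kY_k .
\end{equation}
Thus $e_k=G_{1:k}e_0+\sum_{j=1}^k\alpha_jG_{j+1:k}Y_j$. Summing over $k$ gives
\begin{equation}\label{eq:mart}
 T_n=a_n+\frac1{\sqrt n}\sum_jQ_jY_j,\qquad
 a_n=\frac1{\sqrt n}\sum_{k=0}^{n-1}G_{1:k}e_0,\qquad
 \|a_n\|\le Cn^{-1/2}.
\end{equation}
We can also sum with deterministic weights $v_k\in\R^d$. The coefficient of
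$Y_j$ is then $\alpha_j\sum_{k=j}^{n-1}v_k^\top G_{j+1:k}$, of norm at most
$C\max_k\|v_k\|$. By orthogonality,
\begin{equation}\label{eq:weighted}
 \Bigl\|\sum_{k=0}^{n-1}v_k^\top e_k\Bigr\|_{L^2}\le C\sqrt n\,\max_k\|v_k\|.
\end{equation}

\paragraph{Resampling one observation.}
Take $W=T_n$ and $a=a_n$, and let $W_j$ be $T_n$ computed with $Z_j'$ in place
of $Z_j$. Define
\[
 Y_j'=-\varepsilon(Z_j')-\widetilde A(Z_j')e_{j-1},\qquad
 \delta_j=Y_j-Y_j',\qquad \xi_j=n^{-1/2}Q_j\delta_j .
\]
Exchanging $Z_j$ and $Z_j'$ preserves the joint law, exchanges $W$ and $W_j$,
and reverses the sign of $\delta_j$. This is condition (i). Condition (ii)
follows from \eqref{eq:mart}, because $\E[Y_j'\mid Z_1,\dots,Z_{n-1}]=0$.

By \eqref{eq:rec}, the original error minus the resampled error at time $k\ge j$
is $\alpha_j\Gamma_{j+1:k}\delta_j$. The corresponding difference for $Y_i$ is
zero if $i<j$, is $\delta_j$ if $i=j$, and is
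$-\alpha_j\widetilde A_i\Gamma_{j+1:i-1}\delta_j$ if $i>j$. So \eqref{eq:mart}
gives the exact formula
\begin{equation}\label{eq:D}
 D_j=n^{-1/2}(Q_j-V_j)\delta_j,\qquad
 V_j=\alpha_j\sum_{i=j+1}^{n-1}Q_i\widetilde A_i\Gamma_{j+1:i-1}.
\end{equation}

\paragraph{Large increments.}
The terms of $V_j$ are martingale differences in $i$. Lemma~\ref{lem:L8},
applied to each column, and \eqref{eq:stab} give
\[
 \|V_j\|_{L^8}^2\le C\alpha_j^2\sum_{\ell\ge j}p_{j,\ell}^2\le C\alpha_j .
\]
Hence $N_j=\|e_{j-1}\|\vee\|V_j\|$ satisfies $\E N_j^8\le C\alpha_{j-1}^4$.
By \eqref{eq:D} and $\|\delta_j\|\le C(1+\|e_{j-1}\|)$, there is a constant $K$
such that $M_j\le Kn^{-1/2}(1\vee N_j)^2$. In particular $M_j>Kn^{-1/2}$ forces
$N_j>1$. Since $\sum_{k\ge0}\alpha_k^4<\infty$,
\[
 \sum_j\E[M_j^4\one\{M_j>Kn^{-1/2}\}]\le K^4n^{-2}\sum_j\E N_j^8
 \le CK^4n^{-2}.
\]
This proves (iii) for large $n$.

\paragraph{Concentration of $\tau$.}
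Put $S_j=\frac12\delta_j\delta_j^\top$, so that $\|S_j\|_{L^4}\le C$ and
$n\tau=\sum_j(Q_j-V_j)S_jQ_j^\top$. The matrix $V_j$ depends on the
observations after time $j$. Interchanging the two sums gives
\begin{equation}\label{eq:swap}
 \sum_jV_jS_jQ_j^\top=\sum_{i=1}^{n-1}Q_i\widetilde A_iH_{i-1},\qquad
 H_k=\sum_{j=1}^k\alpha_j\Gamma_{j+1:k}S_jQ_j^\top .
\end{equation}
Here $H_k$ is $\F_k$-measurable, and H\"older's inequality gives
$\|H_k\|_{L^2}\le C\sum_{j=1}^k\alpha_jp_{j,k}\le C$.

Given $\F_{j-1}$, the vectors $Y_j$ and $Y_j'$ are i.i.d.\ and centered.
Therefore
\[
 \bar S_j:=\E[S_j\mid\F_{j-1}]=\E[Y_jY_j^\top\mid\F_{j-1}]
 =\Sigma_\varepsilon+\Lambda_1(e_{j-1})+\Lambda_2(e_{j-1}),
\]
where
$\Lambda_1(x)=\E[\varepsilon_1x^\top\widetilde A_1^\top
+\widetilde A_1x\varepsilon_1^\top]$
is linear in $x$, and
$\Lambda_2(x)=\E[\widetilde A_1xx^\top\widetilde A_1^\top]$ has norm at most
$C\|x\|^2$. Altogether,
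\begin{align*}
 n(\tau-\Sigma_n)
 ={}&\sum_jQ_j\bigl\{(S_j-\bar S_j)Q_j^\top-\widetilde A_jH_{j-1}\bigr\}\\
 &+\sum_jQ_j\Lambda_1(e_{j-1})Q_j^\top+\sum_jQ_j\Lambda_2(e_{j-1})Q_j^\top .
\end{align*}
Each of the three sums is $O(\sqrt n)$ in $L^2$. The first consists of
martingale differences bounded in $L^2$. Every entry of the second has the form
\eqref{eq:weighted} with bounded weights. The norm of the third is at most
$C\sum_j\|e_{j-1}\|_{L^4}^2\le Cn^{1-\gamma}\le C\sqrt n$. Hence
\[
 \|\tau-\Sigma_n\|_{L^2}\le Cn^{-1/2}.
\]

\paragraph{The two Gaussian targets.}
By Lemma~\ref{lem:stab}, $\|\Sigma_n-\Sigma_\infty\|\le Cn^{\gamma-1}$. It
follows that $\|\tau-\Sigma_\infty\|_{L^2}\le Cn^{\gamma-1}$, and that
$\Sigma_n\succeq\frac12\lambda_{\min}(\Sigma_\infty)I_d$ for large $n$.
Proposition~\ref{prop:pairs} with $\Sigma=\Sigma_n$ gives the first bound, and
with $\Sigma=\Sigma_\infty$ it gives the second. \hfill$\square$

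\subsection{Proof of Proposition~\ref{prop:pairs}}

Multiplying all vectors by $\Sigma^{-1/2}$ preserves the convex distance and
conditions (i)--(iii), with $K\lambda^{-1/2}$ in place of $K$. It replaces
$\tau$ by $\Sigma^{-1/2}\tau\Sigma^{-1/2}$. We may thus assume $\Sigma=I_d$, and
constants below depend only on $d$ and $K$. With $c_d$ from
Lemma~\ref{lem:gauss}, put
\[
 \rho=\dc(W,\eta),\qquad \beta=\|a\|+\|\tau-I_d\|_{L^2},\qquad
 t_0=\frac{\rho}{2c_d}\vee\frac K{\sqrt n}.
\]

\paragraph{The smoothed indicator.}
Fix a convex Borel set $B\ne\varnothing,\R^d$. For $t\ge t_0$ define
\[
 B_t=\sqrt{1+t^2}\,B,\qquad g_t(x)=\Pp(x+t\eta\in B_t),\qquad
 w_t(x)=\exp\{-\dist(x,\partial B_t)/t\}.
\]
We claim that
\begin{equation}\label{eq:deriv}
 \|\nabla^kg_t(x)\|\le Ct^{-k}w_t(x)\quad(1\le k\le4),\qquad
 \E w_t(W)\le Ct .
\end{equation}
Since $\nabla^k\varphi$ integrates to zero,
\[
 \nabla^kg_t(x)=(-t)^{-k}\int
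 \{\one_{B_t}(x+tz)-\one_{B_t}(x)\}\nabla^k\varphi(z)\,dz .
\]
The expression in braces vanishes when $t\|z\|<\dist(x,\partial B_t)$, so its
modulus is at most $\exp(\|z\|)w_t(x)$. This gives the first bound. For the
second, \eqref{eq:strip} and $\rho\le2c_dt$ give
\[
 \E w_t(W)=\int_0^\infty\exp(-u)\,\Pp\{\dist(W,\partial B_t)\le ut\}\,du
 \le2\rho+3d^{3/2}t\le Ct .
\]

\paragraph{The trapezoidal rule.}
By (ii) and then (i),
\[
 \E[(W-a)^\top\nabla g_t(W)]
 =\frac12\sum_j\E\bigl[\xi_j^\top\{\nabla g_t(W)-\nabla g_t(W_j)\}\bigr].
\]
The variable in the $j$th expectation is
$\int_0^1\xi_j^\top\nabla^2g_t(W-uD_j)D_j\,du$. By the trapezoidal rule it
equals
\[
 \tfrac12\xi_j^\top\{\nabla^2g_t(W)+\nabla^2g_t(W_j)\}D_j+R_j,\qquad
 |R_j|\le M_j^4\sup_{0\le u\le1}\|\nabla^4g_t(W-uD_j)\|.
\]
The symmetry (i) changes the signs of both $\xi_j$ and $D_j$, so the two Hessian
terms have the same expectation. Consequently
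\begin{equation}\label{eq:stein}
 \E[(W-a)^\top\nabla g_t(W)]
 =\E\tr\{\tau\nabla^2g_t(W)\}+\frac12\sum_j\E R_j .
\end{equation}
If $M_j\le Kn^{-1/2}$, then $\|D_j\|\le t$ and $w_t(W-uD_j)\le3w_t(W)$.
Otherwise we use $w_t\le1$ and (iii). By \eqref{eq:deriv} and
$n^{-1/2}\le t/K$,
\[
 \sum_j\E|R_j|\le Ct^{-4}\bigl\{n^{-1}\E w_t(W)+n^{-3/2}\bigr\}
 \le Cn^{-1}t^{-3}.
\]
Since $w_t^2\le w_t\le1$, the bounds \eqref{eq:deriv} also give
$\|\nabla g_t\|\le Ct^{-1}$ and $\|\nabla^2g_t(W)\|_{L^2}\le Ct^{-3/2}$. Write
$\mathcal Lg(x)=\tr\nabla^2g(x)-x^\top\nabla g(x)$. From \eqref{eq:stein} and
the Cauchy--Schwarz inequality we obtain
\begin{equation}\label{eq:gen}
 |\E\mathcal Lg_t(W)|\le C\bigl\{\beta(t^{-1}+t^{-3/2})+n^{-1}t^{-3}\bigr\}.
\end{equation}

\paragraph{Integration over the smoothing scale.}
The function $g_t$ is the image of $\one_B$ under the Ornstein--Uhlenbeck
semigroup at time $\frac12\log(1+t^2)$. Hence
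$\partial_tg_t=t(1+t^2)^{-1}\mathcal Lg_t$, and $g_t(x)\to\Pp(\eta\in B)$ as
$t\to\infty$. By \eqref{eq:gen},
\[
 |\E g_{t_0}(W)-\Pp(\eta\in B)|
 \le C\int_{t_0}^\infty
   \Bigl(\beta\,\frac{1+t^{-1/2}}{1+t^2}+\frac1{nt^2}\Bigr)dt
 \le C\Bigl(\beta+\frac1{nt_0}\Bigr)\le C(\beta+n^{-1/2}).
\]
The supremum of the left side over $B$ is
$\dc(W+t_0\eta,\sqrt{1+t_0^2}\,\eta)$. So \eqref{eq:smooth} yields
\[
 \rho\le C(\beta+n^{-1/2})+c_dt_0
     \le C(\beta+n^{-1/2})+\frac\rho2+\frac{c_dK}{\sqrt n}.
\]
Subtracting $\rho/2$ completes the proof. \hfill$\square$

\appendix
\section{Auxiliary lemmas}

The results in this appendix are known. We prove them so that the argument is
complete.

\subsection{Moment bounds for the recursion}

The next inequality expresses the uniform smoothness of $L^8$. Its use for
random matrix products follows \cite{hnwtw,durmus}. For estimates like those of
Lemma~\ref{lem:stab}, see \cite{samsonov,butyrin,bmns}.

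\begin{lemma}\label{lem:L8}
Let $U,V\in L^8$ take values in a finite-dimensional real inner product space,
with $\E[V\mid U]=0$. Then
$\|U+V\|_{L^8}^2\le\|U\|_{L^8}^2+7\|V\|_{L^8}^2$. In particular, martingale
differences $X_i$ satisfy $\|\sum_iX_i\|_{L^8}^2\le7\sum_i\|X_i\|_{L^8}^2$.
\end{lemma}

\begin{proof}
For $\delta>0$ let $\psi(u)=\delta+\E\|U+uV\|^8$. Then $\psi'(0)=0$, and by
H\"older's inequality
\[
 \psi''(u)\le56\,\E[\|U+uV\|^6\|V\|^2]\le56\,\psi(u)^{3/4}\|V\|_{L^8}^2 .
\]
Hence $(\psi^{1/4})''\le\frac14\psi^{-3/4}\psi''\le14\|V\|_{L^8}^2$. Apply
Taylor's formula to $\psi^{1/4}$ on $[0,1]$ and let $\delta\downarrow0$. The
second assertion follows by induction.
\end{proof}

\begin{lemma}\label{lem:stab}
Under A1--A3 the bounds \eqref{eq:stab} hold, and
$\|\Sigma_n-\Sigma_\infty\|\le Cn^{\gamma-1}$.
\end{lemma}

\begin{proof}
\emph{One step.}
Let $P\succ0$ solve $\bar A^\top P+P\bar A=I_d$, and put $\|x\|_P^2=x^\top Px$.
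Expanding the square gives
$\|(I_d-\alpha\bar A)x\|_P^2\le(1-c\alpha+C\alpha^2)\|x\|_P^2$ for $\alpha>0$,
with $c=1/\|P\|$. For $\sigma\in\{0,1\}$ consider the recursion
\[
 x_k=(I_d-\alpha_k\bar A)x_{k-1}
      -\alpha_k(\widetilde A_kx_{k-1}+\sigma\varepsilon_k),
\]
started from a deterministic vector at some time $j\ge0$. By
Lemma~\ref{lem:L8}, the numbers $u_k=(\E\|x_k\|_P^8)^{1/4}$ satisfy
\begin{equation}\label{eq:onestep}
 u_k\le r_ku_{k-1}+C\sigma\alpha_k^2,\qquad r_k=1-c\alpha_k+C\alpha_k^2>0 .
\end{equation}

\emph{Iteration.}
Fix $0<\nu<\min(c/2,1/\alpha_1)$ and put
$q_{j,k}=\prod_{\ell=j+1}^k(1-\nu\alpha_\ell)\in(0,1]$. Since $\gamma<1$, we
have $\alpha_k/\alpha_{k-1}=1-O(1/k)=1-o(\alpha_k)$. Hence
$r_k\le(\alpha_k/\alpha_{k-1})^2(1-\nu\alpha_k)^2$ for all but finitely many
$k$, and so
\[
 \prod_{\ell=j+1}^kr_\ell\le C(\alpha_k/\alpha_j)^2q_{j,k}^2
 \qquad(0\le j\le k).
\]
Moreover $\nu\alpha_\ell q_{\ell,k}=q_{\ell,k}-q_{\ell-1,k}$ and
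$\nu\alpha_\ell q_{j,\ell}\le q_{j,\ell-1}-q_{j,\ell}$. By telescoping,
\[
 \sum_{\ell=1}^k\alpha_\ell q_{\ell,k}\le1/\nu,\qquad
 \sum_{\ell>j}\alpha_\ell q_{j,\ell}\le1/\nu .
\]
For $\sigma=0$ we have $x_k=\Gamma_{j+1:k}x_j$. Letting $x_j$ run through a
basis in \eqref{eq:onestep} gives
$p_{j,k}\le C(\alpha_k/\alpha_j)q_{j,k}\le Cq_{j,k}$. The first three bounds in
\eqref{eq:stab} follow. For $\sigma=1$ and $x_0=e_0$ we have $x_k=e_k$, and
\[
 u_k\le C\alpha_k^2+C\sum_{\ell=1}^k\alpha_k^2q_{\ell,k}^2
    \le C\alpha_k^2+C\alpha_k\sum_{\ell=1}^k\alpha_\ell q_{\ell,k}
    \le C\alpha_k .
\]
This is the fourth bound.

\emph{The covariance.}
Use $\bar AG_{j+1:k}=(G_{j+1:k}-G_{j+1:k+1})/\alpha_{k+1}$ and sum by parts:
\[
 \bar AQ_j-I_d=\sum_{k=j}^{n-1}(\alpha_{k+1}^{-1}-\alpha_k^{-1})\,
      \alpha_jG_{j+1:k}-\alpha_n^{-1}\alpha_jG_{j+1:n}.
\]
Take norms and sum over $j$ first. The third bound in \eqref{eq:stab} gives
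\[
 \sum_j\|Q_j-\bar A^{-1}\|
 \le C\sum_{k=1}^{n-1}(\alpha_{k+1}^{-1}-\alpha_k^{-1})+C\alpha_n^{-1}
 \le Cn^\gamma .
\]
As the $Q_j$ are bounded,
$n\|\Sigma_n-\Sigma_\infty\|\le C+C\sum_j\|Q_j-\bar A^{-1}\|\le Cn^\gamma$.
\end{proof}

\subsection{Boundary strips and smoothing}

Inequalities of the following kind are classical \cite{br,gotze}. Ball
\cite{ball} gives a better dependence on $d$ for the Gaussian measure of a
strip.

\begin{lemma}\label{lem:gauss}
There is $c_d>0$, depending only on $d$, with the following property. Let $W$ be
a random vector in $\R^d$ and $\rho=\dc(W,\eta)$. For every convex Borel set $B$
and all $r,t>0$,
\begin{gather}
 \Pp\{\dist(W,\partial B)\le r\}\le2\rho+3d^{3/2}r,\label{eq:strip}\\
 \rho\le2\,\dc\bigl(W+t\eta,\sqrt{1+t^2}\,\eta\bigr)+c_dt .\label{eq:smooth}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Strips.}
The sets $B^r=\{x:\dist(x,B)\le r\}$ and $B^{-r}=\{x:\dist(x,B^c)>r\}$ are
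convex, and $B^r\setminus B^{-r}=\{x:\dist(x,\partial B)\le r\}$. So
\eqref{eq:strip} follows from
\begin{equation}\label{eq:gstrip}
 \Pp(\eta\in B^r\setminus B^{-r})\le3d^{3/2}r .
\end{equation}
To prove this, let $\|x-y\|\le r$ with $y\in\partial B$, and let $v$ be the
outer unit normal of a supporting hyperplane at $y$. One of the $2d$ signed
coordinate vectors $u$ satisfies $v^\top u\ge d^{-1/2}$. With $h=3\sqrt d\,r$ we
get $v^\top(x+hu-y)\ge2r$. Thus $x\in B^r$ and $x+hu\notin B^r$. For fixed $u$,
the set of points with these two properties meets each line parallel to $u$ in
an interval of length at most $h$, by convexity. Its Gaussian measure is
therefore at most $h/\sqrt{2\pi}$. Summing over $u$ proves \eqref{eq:gstrip}.

\emph{Smoothing.}
Let $\mu(\cdot)=\Pp(W\in\cdot)-\Pp(\eta\in\cdot)$, and let $\rho_t$ be the
distance on the right of \eqref{eq:smooth}. Then $|\E\mu(B'-t\eta)|\le\rho_t$
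for every convex Borel set $B'$. Choose $R$ with $\Pp(\|\eta\|\le R)=3/4$, and
take $r=Rt$. For $\|z\|\le r$,
\[
 B^{-2r}\subseteq B^{-r}-z\subseteq B\subseteq B^r-z\subseteq B^{2r}.
\]
By \eqref{eq:gstrip}, for such $z$,
\[
 \mu(B^r-z)\ge\mu(B)-6d^{3/2}r,\qquad
 -\mu(B^{-r}-z)\ge-\mu(B)-6d^{3/2}r .
\]
For all other $z$, both left sides are at least $-\rho$. Averaging over
$z=t\eta$ gives
\[
 \rho_t\ge\tfrac34\bigl(|\mu(B)|-6d^{3/2}Rt\bigr)-\tfrac14\rho .
\]
The supremum over $B$ yields \eqref{eq:smooth} with $c_d=9d^{3/2}R$.
\end{proof}

\end{document}
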